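\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrel{\mathsf E}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\rL}{\mathrm L}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\cD}{\mathcal D}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cls}[1]{[#1]_{\mathsf E}}
\newcommand{\dom}{\operatorname{dom}}

\title{On a Baire category proof of the Glimm--Effros dichotomy\\
for analytic relations in generic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Kanovei: if all reals are set
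generic over $\rL$, then an analytic equivalence relation which does not
continuously embed $\mathsf E_0$ has a $\mathbf\Delta_1$ reduction to
equality on $2^{<\om_1}$.

The classes of such a relation become closed when pulled back to the space
of generic functions over a countable model. The tree of a closed set then
serves as the invariant.
\end{abstract}

\section*{Introduction}

Our subject is the following result of Kanovei \cite{k95}; see also
\cite{k98}. Reals are points of $2^\om$, and $\mathsf E_0$ is the relation
of eventual equality on $2^\om$.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[$(\dag)$] every real lies in a virtual set generic extension of\/
$\rL$.
\end{itemize}
Then every\/ $\mathbf\Sigma^1_1$ equivalence relation\/ $\mathsf E$ on\/
$2^\om$ satisfies at least one of the following.
\begin{itemize}
\item[\rm(I)] There is a\/ $\mathbf\Delta_1^{\HC}$ map\/
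$U:2^\om\to2^{<\om_1}$ such that\/ $x\E y\iff U(x)=U(y)$.
\item[\rm(II)] There is a continuous injection\/ $f:2^\om\to2^\om$ such
that\/ $a\Eo b\iff f(a)\E f(b)$.
\end{itemize}
\end{theorem}

\subsection*{Remarks on the theorem}

Hypothesis $(\dag)$ says that for each real $x$ it is true in some set
generic extension of the universe that $x\in\rL[G]$, where $G$ is generic
over $\rL$ for a forcing in $\rL$. The forcing may depend on $x$. (In
\cite{k95} the extension is taken over $\rL[x]$; one can use the same
Boolean algebra over the universe.) A set is $\mathbf\Delta_1^{\HC}$ if it
is $\Delta_1$ definable in $\HC$, the set of hereditarily countable sets,
from reals and countable ordinals. The only parameter we need is a real in
which $\mathsf E$ is $\Sigma^1_1$. As in \cite{k95}, one may replace $\rL$
by $\rL[z_0]$ for a fixed real $z_0$, which then becomes a further
parameter.

Harrington, Kechris, and Louveau \cite{hkl} proved the dichotomy for Borel
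relations, with reals as invariants. Hjorth and Kechris \cite{hk}
introduced alternative (I) and obtained the dichotomy for analytic relations
when all reals have sharps, and also when all classes are Borel; see further
Friedman and Veli\v ckovi\'c \cite{fv}. We do not address their problem of
proving it in $\ZFC$ alone.

The proof in \cite{k95} uses the topology generated by ordinal definable
sets in a collapse of $\rL$, two forcings associated with it, an analysis of
intermediate models, and a special kind of embedding which can be
transferred between universes. A second proof \cite{k97}, for generic
extensions of $\rL[z_0]$, goes through a linearization theorem for
quasi-orders and forcing with infinitary theories. The proof below uses none
of this, and quotes no dichotomy theorem. Its main point is
Theorem~\ref{local}, a $\ZFC$ statement about a single name over a single
countable model, which we have not found in the literature.

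Several ingredients are borrowed. Hjorth and Kechris \cite{hk} had the idea
of forcing over countable models to get a $\Delta_1$ reduction. Recording
which sets of values of constructible names meet a given class is the first
step of the reduction in \cite[Section 3]{k95}; here it is the only step.
Lemma~\ref{clopen} is Solovay's argument \cite{sol}, which is applied to
ordinal definable sets in \cite[Section 2]{k95}. The decomposition in
Lemma~\ref{alt} is close in spirit to the analysis of equivalence relations
on generic points by Kanovei, Sabok, and Zapletal \cite{ksz}. Finally,
Section~\ref{emb} is a version of the classical Glimm--Effros construction
for a meager relation with dense classes (compare \cite{hkl},
\cite[Section 3.4]{bk}, and \cite[Section 2]{sh}), in which witnesses are
carried along in finite configurations as in Miller's proofs \cite{mil}.

\subsection*{The organization of the proof}

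Section~\ref{appr} defines \emph{charts}, the Polish spaces of generic
functions on which we work, and separates two cases. Section~\ref{abs}
shows that absolutely definable subsets of a chart are clopen.
Section~\ref{red} obtains (I) if all classes are closed in all charts.
Section~\ref{emb} obtains (II) from a class which is not closed.

By a \emph{model} we always mean a countable transitive model of $\ZFC^-$,
that is, $\ZFC$ with Collection and without Power Set. Besides the basic
theory of $\rL$ and of set forcing over models, we use these textbook facts
\cite{jech,kech}.
\begin{itemize}
\item A $\Sigma^1_1$ statement is absolute for any model containing its
parameters (Mostowski).
\item A $\Sigma_1$ statement about a real in $\HC$ is $\Sigma^1_2$, and so is
absolute between the universe and its generic extensions (Shoenfield).
\item Any set forcing is absorbed by the collapse $\la^{<\om}$ for all large
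enough $\la$.
\item Analytic sets have the Baire property. A subset of the square of a
Polish space which has the Baire property and meager vertical sections is
meager (Kuratowski--Ulam).
\end{itemize}

\section{The setting of the proof}\label{appr}

\subsection{Removing the parameter}

It suffices to prove the dichotomy for the restriction of a \emph{lightface}
$\Sigma^1_1$ equivalence relation to a closed invariant set $Z$.

Indeed, the given relation is a section $Q_z$ of a lightface $\Sigma^1_1$
set $Q\subseteq(2^\om)^3$. Declare $\ang{a,x}$ and $\ang{b,y}$ equivalent if
$a=b$ and $\ang{x,y}$ belongs to the equivalence relation generated by
$Q_a$. This is a lightface $\Sigma^1_1$ equivalence relation on
$2^\om\times2^\om\cong2^\om$. The set $Z=\{z\}\times2^\om$ is closed and
invariant, and $x\mapsto\ang{z,x}$ identifies $Q_z$ with the restriction to
$Z$.

So from now on $\mathsf E$ is lightface and $Z\subseteq2^\om$ is closed and
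$\mathsf E$-invariant. Fix a closed set
$W\subseteq2^\om\times2^\om\times\om^\om$, given by a recursive tree, such
that
\[
x\E y\iff\exists w\ \ang{x,y,w}\in W .
\]

\subsection{Charts}

\begin{definition}
A \emph{chart} is a triple $c=\ang{M,\la,\tau}$ where $M$ is a model,
$\la\in M$ is an infinite ordinal, $\tau\in M$ is a $\la^{<\om}$-name for an
element of $2^\om$, and the set $\cD$ of all dense subsets of $\la^{<\om}$
lying in $M$ is itself an element of $M$. We put
\[
X_c=\{g\in\la^\om: g\text{ is $\la^{<\om}$-generic over }M\},\qquad
\pi_c(g)=\tau[g]\quad(g\in X_c),
\]
and, for any real $x$,
\[
S_c(x)=\{g\res n: g\in X_c,\ \pi_c(g)\E x,\ n\in\om\}.
\]
\end{definition}

We drop the index $c$ when the chart is clear. The space $\la^\om$ has the
basic open sets $B_s=\{g:s\subset g\}$, $s\in\la^{<\om}$. As $M$ is
countable, $X$ is a $G_\delta$ subset of $\la^\om$, hence a Polish space.
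The map $\pi$ is continuous by the forcing theorem. The set $[S(x)]$ of
branches of the tree $S(x)$ is the closure of $\pi^{-1}(\cls x)$ in
$\la^\om$.

\subsection{The two cases}

\noindent\textbf{Case 1.} For every chart $c$ and every $x\in Z$, the set
$\pi_c^{-1}(\cls x)$ is closed in $X_c$.

\medskip
\noindent\textbf{Case 2.} Otherwise.

\medskip
In Case 1 we derive (I) for $\mathsf E\res Z$ from $(\dag)$. In Case 2 the
next theorem gives (II) for $\mathsf E\res Z$, since $Z$ contains the
closure of $\cls x$ whenever $x\in Z$. It does not assume $(\dag)$.

\begin{theorem}\label{local}
Let\/ $c$ be a chart and\/ $x$ a real. If\/ $\pi_c^{-1}(\cls x)$ is not
closed in\/ $X_c$, then there is a continuous embedding of\/ $\mathsf E_0$
into\/ $\mathsf E$ with range in the closure of\/ $\cls x$.
\end{theorem}

\section{On absolute subsets of a chart}\label{abs}

Fix a chart $\ang{M,\la,\tau}$. For $g,h\in X$ write $g\sim h$ if
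$\pi(g)\E\pi(h)$. Let $[g]_\sim$ be the class of $g$, and abbreviate
$S(\pi(g))$ to $S(g)$.

\subsection{Absolute sets are clopen}

Call a model $N$ \emph{adequate} if $M\subseteq N$ and both $\la$ and $\cD$
are countable in $N$. Once $\la$ is identified with $\om$ by a bijection in
$N$, the $G_\delta$ set $X$ and the continuous map $\pi$ are coded by reals
of $N$. Therefore Mostowski's theorem applies in $N$ to statements which are
$\Sigma^1_1$ in terms of $X$ and $\pi$. Examples are ``$g\in X$'',
``$g\sim h$'', and ``$s\in S(x)$''.

Call $Y\subseteq X$ \emph{absolute} if there is a formula $\psi$, with
parameters in $M$, such that $g\in Y\iff N\models\psi(g)$ for all adequate
$N$ and all $g\in X\cap N$.

\begin{lemma}\label{clopen}
Every absolute set\/ $Y\subseteq X$ is clopen in\/ $X$.
\end{lemma}

\begin{proof}
Let $g\in X$. Every generic extension of $M[g]$ by the collapse
$\cD^{<\om}$ is adequate. Hence
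\[
g\in Y\iff M[g]\models\text{``$\cD^{<\om}$ forces $\psi(\check g)$''}.
\]
Some initial segment $s$ of $g$ decides the statement in quotes over $M$.
Then $X\cap B_s$ is either contained in $Y$ or disjoint from $Y$.
\end{proof}

\subsection{Three applications}

An \emph{$n$-configuration} is a family $e$ consisting of \emph{points}
$g_u\in X$ ($u\in2^n$) and \emph{witnesses} $w_{uv}\in\om^\om$
($u,v\in2^n$) such that
\[
\ang{\pi(g_u),\pi(g_v),w_{uv}}\in W\quad\text{for all }u,v\in2^n .
\]
Thus all points of $e$ lie in one $\sim$-class. Let $K_n$ be the space of
$n$-configurations, a subspace of
$X^{2^n}\times(\om^\om)^{2^n\times2^n}$. Put $p_u(e)=g_u$ and
$q_{uv}(e)=w_{uv}$.

\begin{lemma}\label{three}
\begin{itemize}
\item[\rm1.] Each map\/ $p_u:K_n\to X$ is open.
\item[\rm2.] Each set\/ $\{g\in X:s\in S(g)\}$ is clopen in\/ $X$.
\item[\rm3.] Each of the following sets is clopen in\/ $X$:
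\[
Y_s=\{g\in X: s\in S(g)\text{ and }[g]_\sim
\text{ is comeager in }[S(g)]\cap B_s\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
A basic open set $O\subseteq K_n$ is specified by finitely many finite
sequences, which belong to $M$. The statements ``$\exists e\in O\
(p_u(e)=g)$'' and ``$s\in S(g)$'' are $\Sigma^1_1$ in terms of $X$ and
$\pi$, so they define absolute sets. Lemma~\ref{clopen} gives items 1 and 2.

For item 3, let $N$ be adequate and $g\in X\cap N$. The tree $S(g)$ is
computed correctly in $N$ and has no terminal nodes. Regard it as a forcing
over $N$ which adds a branch $\dot k$. We claim that
\[
g\in Y_s\iff N\models\text{``$s\in S(g)$, and $s$ forces that
$\dot k\in X$ and $\dot k\sim\check g$''}.
\]
The branches $k$ generic over $N$ are comeager in $[S(g)]$, and for each of
them the adequate model $N[k]$ is correct about ``$k\in X$ and $k\sim g$''.
So if $s\in S(g)$ forces this statement, then $[g]_\sim$ is comeager in
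$[S(g)]\cap B_s$. If it does not, some extension $s'\in S(g)$ of $s$ forces
the negation, and $[g]_\sim$ is meager in the nonempty relatively open set
$[S(g)]\cap B_{s'}$. This proves the claim. Thus $Y_s$ is absolute.
\end{proof}

\section{The case of closed classes: the reduction}\label{red}

In this section we assume $(\dag)$ and Case 1. Let
$\ang{c_\xi:\xi<\om_1}$ enumerate $\rL_{\om_1}$ in the canonical
wellordering of $\rL$. This enumeration is $\Delta_1$ in $\HC$, and it lists
each set after all members of its transitive closure. In particular
$c_0=\emptyset$.

\subsection{Constructible charts cover the reals}

Hypothesis $(\dag)$ is used only in the next lemma.

\begin{lemma}\label{cover}
For each real\/ $x$ there is\/ $\xi<\om_1$ such that\/ $c_\xi$ is a chart
and\/ $x$ is in the range of\/ $\pi_{c_\xi}$.
\end{lemma}

\begin{proof}
By $(\dag)$ and absorption, in some generic extension of the universe we
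have $x=\tau[g]$, where $g$ is $\la^{<\om}$-generic over $\rL$ and
$\tau\in\rL$ is a name for a real. Choose a regular cardinal $\gamma$ of
$\rL$ so large that $\rL_\gamma$ contains $\tau$ and the constructible power
set of $\la^{<\om}$. After a further collapse of $\gamma$, the triple
$\ang{\rL_\gamma,\la,\tau}$ is a chart in $\rL_{\om_1}$, and the conclusion
of the lemma holds. That conclusion is a $\Sigma_1$ statement about $x$ in
$\HC$, so it holds in the original universe by Shoenfield's theorem.
\end{proof}

\subsection{The invariant}

For a real $x$, let $\xi(x)$ be the least $\xi$ such that $c_\xi$ is a chart
and $S_{c_\xi}(x)\neq\emptyset$. It exists by Lemma~\ref{cover}. Define
$U(x)\in2^{\xi(x)}$ by
\[
U(x)(\eta)=1\iff c_\eta\in S_{c_{\xi(x)}}(x)\qquad(\eta<\xi(x)).
\]

\begin{lemma}
The map\/ $U$ is\/ $\Delta_1$ in\/ $\HC$, and\/ $x\E y\iff U(x)=U(y)$ for
all\/ $x,y\in Z$.
\end{lemma}

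\begin{proof}
Clearly $U(x)$ depends only on $\cls x$. Conversely, let $x,y\in Z$ and
$U(x)=U(y)$. Comparing lengths, we get $\xi(x)=\xi(y)=\xi$. Let
$c=c_\xi=\ang{M,\la,\tau}$. Every $s\in\la^{<\om}$ belongs to $M$ and so is
$c_\eta$ for some $\eta<\xi$. Hence $S_c(x)=S_c(y)$. By the assumption of
Case~1,
\[
\pi_c^{-1}(\cls x)=X_c\cap[S_c(x)]=X_c\cap[S_c(y)]=\pi_c^{-1}(\cls y).
\]
This set is nonempty, so $x\E y$.

To check definability, let $R(x,\xi,\eta)$ say that $c_\xi$ is a chart and
$c_\eta\in S_{c_\xi}(x)$. Being a chart is a $\Delta_1$ property in $\HC$.
For a chart $c$, there are models which contain $x$ and in which $c$ is
hereditarily countable: collapse a countable elementary submodel of $\HC$.
All such models are adequate. Thus $s\in S_c(x)$ holds iff it holds in some
such model, iff it holds in every such model. It follows that $R$ is
$\Delta_1$. Finally, a tree is nonempty iff it contains $c_0$. So for
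$\sigma\in2^{<\om_1}$ and $\xi=\dom\sigma$, the equality $U(x)=\sigma$ is
equivalent to
\[
R(x,\xi,0)\ \wedge\ \forall\eta<\xi\
\bigl[\neg R(x,\eta,0)\wedge
\bigl(\sigma(\eta)=1\leftrightarrow R(x,\xi,\eta)\bigr)\bigr],
\]
which is $\Delta_1$.
\end{proof}

This proves (I) in Case 1.

\section{The case of a nonclosed class: the embedding}\label{emb}

We now prove Theorem~\ref{local}, in the notation of Section~\ref{abs}.
Suppose that $\pi^{-1}(\cls x)$ is not closed. Then it is a $\sim$-class.
Put $S=S(x)$, and let $F=X\cap[S]$ be the closure of this class in $X$. The
space $F$ is Polish, and it is dense in $[S]$.

\subsection{The closure of the class}

\begin{lemma}\label{alt}
The set\/ $F$ is\/ $\sim$-invariant, every class in\/ $F$ is dense in\/ $F$,
and\/ $\sim$ is meager in\/ $F\times F$.
\end{lemma}

\begin{proof}
The set $\{g\in X:S(g)=S\}$ is closed by Lemma~\ref{three}(2) and contains
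$\pi^{-1}(\cls x)$, so it contains $F$. It is also contained in $F$, because
$g\in[S(g)]$. Hence it equals $F$, which gives the first two claims.

Suppose that some class $C\subseteq F$ is nonmeager in $F$, and therefore in
$[S]$. Being analytic, $C$ is comeager in $[S]\cap B_s$ for some $s\in S$.
That is, $C\subseteq Y_s$. Since $Y_s$ is closed by Lemma~\ref{three}(3) and
$C$ is dense in $F$, we get $F\subseteq Y_s$. So \emph{every} class in $F$
is comeager in $[S]\cap B_s$, and any two of them meet. Then $F$ is a single
class, contrary to the assumption that $\pi^{-1}(\cls x)$ is not closed.

Thus all classes in $F$ are meager in $F$, and the Kuratowski--Ulam theorem
gives the last claim.
\end{proof}

Choose symmetric dense open sets $D_0\supseteq D_1\supseteq\cdots$ in
$F\times F$ whose intersection is disjoint from $\sim$. The set
$\{\ang{g,h}\in F\times F:\pi(g)=\pi(h)\}$ is closed and contained in
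$\sim$, hence nowhere dense. So we may assume that $D_0$ is disjoint from
it.

\subsection{The requirements}

Let $K_n^F$ be the space of $n$-configurations whose points lie in $F$. As
$F$ is invariant, $K_n^F=p_u^{-1}(F)$ for each $u\in2^n$. Hence the maps
$p_u:K_n^F\to F$ are open, by Lemma~\ref{three}(1). Fix complete metrics
bounded by $1$ on $F$ and on $\om^\om$, and give $K_n^F$ the maximum metric.

A configuration $e\in K_{n+1}^F$ has two \emph{halves} $e^0,e^1\in K_n^F$,
defined by
\[
p_u(e^i)=p_{u\we i}(e),\qquad q_{uv}(e^i)=q_{u\we i,\,v\we i}(e).
\]
We shall construct nonempty open sets $O_n\subseteq K_n^F$ such that:
\begin{itemize}
\item[(a)] $O_n$ has diameter at most $2^{-n}$;
\item[(b)] both halves of each $e\in O_{n+1}$ belong to $O_n$;
\item[(c)] $\overline{p_{u\we0}(O_{n+1})}\times
\overline{p_{v\we1}(O_{n+1})}\subseteq D_n$ for all $u,v\in2^n$, the
closures being taken in $F$.
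\end{itemize}
Suppose this is done. For $a\in2^\om$ the sets $p_{a\res n}(O_n)$ decrease
by (b), and their diameters tend to $0$ by (a). Let $\phi(a)\in F$ be the
unique point common to their closures. By (a), $\phi$ is continuous.

\begin{assertion}
The map\/ $f=\pi\circ\phi$ is a continuous embedding of\/ $\mathsf E_0$
into\/ $\mathsf E$, with range in the closure of\/ $\cls x$.
\end{assertion}

\begin{proof}
The claim about the range holds because $\pi$ is continuous and $F$ is the
closure of $\pi^{-1}(\cls x)$.

If $a(n)\neq b(n)$, then $\ang{\phi(a),\phi(b)}\in D_n$ by (c) and symmetry.
Since $D_n\subseteq D_0$, this shows that $f$ is injective. If
$a(n)\neq b(n)$ for infinitely many $n$, the pair lies in every $D_n$, so
$f(a)$ and $f(b)$ are not $\mathsf E$-equivalent.

Suppose now that $a(n)=b(n)$ for all $n\geq m$. By (b) and (a), the sets
$q_{a\res n,\,b\res n}(O_n)$, $n\geq m$, decrease and shrink to a point
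$w\in\om^\om$. Pick any $e_n\in O_n$. The triples
\[
\ang{\pi(p_{a\res n}(e_n)),\ \pi(p_{b\res n}(e_n)),\
q_{a\res n,\,b\res n}(e_n)}
\]
belong to the closed set $W$ and converge to $\ang{f(a),f(b),w}$. Hence
$f(a)\E f(b)$.
\end{proof}

\subsection{Construction of the open sets}

Put $O_0=K_0^F$, which is nonempty since $\mathsf E$ is reflexive. Suppose
that $O_n$ is given.

For $u,v\in2^n$, the map $p_u\times p_v:O_n\times O_n\to F\times F$ is
continuous and open, so the preimage of $D_n$ under it is open and dense.
The intersection of these finitely many preimages contains a nonempty open
rectangle $A\times A'$. Thus
\[
p_u(A)\times p_v(A')\subseteq D_n\quad\text{for all }u,v\in2^n .
\]
Take any class $C\subseteq F$ and any $u\in 2^n$. Being dense, $C$ meets the
nonempty open sets $p_u(A)$ and $p_u(A')$. So there are configurations
$d\in A$ and $d'\in A'$ all of whose points lie in $C$. Choose witnesses, in
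both directions, between the points of $d$ and the points of $d'$. This
gives $e\in K_{n+1}^F$ with halves $e^0=d$ and $e^1=d'$.

Both halves of $e$ lie in the open set $O_n$, and all pairs
$\ang{p_{u\we0}(e),p_{v\we1}(e)}$ lie in the open set $D_n$. Therefore a
sufficiently small open ball $O_{n+1}$ around $e$ satisfies (a), (b),
and~(c).

Theorem~\ref{local} is proved, and with it Theorem~\ref{main}.\qed

\end{document}
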